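\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\OO}{\mathcal O}
\newcommand{\T}{\mathcal T}
\newcommand{\mm}{\mathfrak m}
\newcommand{\red}{HF_{\mathrm{red}}}
\newcommand{\qbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\title{A note on Gauss sums and cosmetic surgery}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{cosmetic surgery, Jones polynomial, Gauss sum}

\begin{document}

\begin{abstract}
We give a simpler proof of the theorem of Ichihara and Wu that a knot $K$
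with $V_K''(1)\neq0$ or $V_K'''(1)\neq0$ has no purely cosmetic surgery.
A dimension count shows that cosmetic slopes are opposite. A quadratic
Gauss sum then shows that $(t-1)^4$ divides $V_K(t)-1$, which handles both
derivatives at once.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a knot in the three-sphere, and let $S^3_r(K)$ be the result of
\emph{Dehn surgery} on $K$ with slope $r\in\mathbb Q\cup\{\infty\}$.
Throughout, $\cong$ stands for orientation-preserving homeomorphism. A pair
of slopes $r\neq r'$ with $S^3_r(K)\cong S^3_{r'}(K)$ is said to be
\emph{purely cosmetic}. The \emph{cosmetic surgery conjecture}
\cite[Conjecture 6.1]{Gordon} predicts that only the unknot has such a pair.

The purpose of this note is to simplify the proof of the following
criterion, in which $V_K(t)$ is the Jones polynomial.

\begin{theorem}[Ichihara--Wu \cite{IW}]\label{main}
Let $K\subset S^3$ be a knot. If $S^3_r(K)\cong S^3_{r'}(K)$ for some slopes
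$r\neq r'$, then $V_K''(1)=V_K'''(1)=0$.
\end{theorem}

The proof in \cite{IW} combines three theorems. Boyer and Lines \cite{BL}
dispose of the second derivative with the Casson--Walker invariant. Ni and
Wu \cite{NW} show that $r'=-r$. Finally, Lescop's surgery formula
\cite{Lescop} for the degree two part of the Kontsevich--Kuperberg--Thurston
invariant separates the two opposite slopes, once its linear coefficient
has been matched with derivatives of $V_K$. Ito \cite{Ito} later carried out
this last step with the LMO invariant. Stronger restrictions on the slopes
were found by Hanselman \cite{Hanselman} and by Daemi, Lidman and Miller
Eismeier \cite{DLM}, and a recent preprint \cite{OpenAI} announces a proof of
the whole conjecture in $S^3$. We use none of these theorems.

We keep the plan of \cite{IW}, which is to reduce to opposite slopes and then
to tell them apart, and we simplify both steps.

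The main change is in the second step, where we work directly with the
quantum $SO(3)$ invariant at a root of unity $\zeta$ of large prime order.
Completing a square evaluates this invariant on $S^3_{\pm p/q}(K)$. It then
turns out that $V_K(\zeta^{-1})-1$ and the difference between the two
surgeries are, in their two lowest orders in $\zeta-1$, multiples of one and
the same number. No configuration space integrals, Jacobi diagrams,
Casson--Walker invariant or crossing change formulae are needed.

For the first step we prove a single formula for $|q|$, valid for all nonzero
slopes $p/q$. It replaces the separate arguments for slopes of equal and of
opposite sign on which the theorem of Ni and Wu rests. This step still uses
the mapping cone formula and genus detection in Heegaard Floer homology, and
the Casson--Gordon invariant, as their proof does.

\begin{remark}
Several of the tools are borrowed. Expanding the $SO(3)$ invariant in
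$\zeta-1$ goes back to Murakami \cite{Murakami} and Ohtsuki \cite{Ohtsuki},
and Lin and Wang \cite{LW} gave a surgery formula for the second coefficient
for homology spheres. The Gauss sum calculus of Section \ref{sec:quantum} can
be found in Beliakova--L\^e \cite{BeLe}. Detcherry \cite{Detcherry} applied
$SO(3)$ invariants to cosmetic surgery and obtained a different obstruction,
from the Jones polynomial at a fifth root of unity. Our contribution is the
comparison in Lemma \ref{compare} and the short argument of Section
\ref{sec:floer}.
\end{remark}

Section \ref{sec:jones} contains a lemma on colored Jones polynomials. In
Section \ref{sec:floer} we show that cosmetic slopes are opposite, and in
Section \ref{sec:quantum} we prove Theorem \ref{main}. We write $L(p,q)$ for
$p/q$ surgery on the unknot.

\section{Colored Jones polynomial at roots of unity}\label{sec:jones}

Put $\{a\}=t^{a/2}-t^{-a/2}$ and $[a]=\{a\}/\{1\}$. Let
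$J_n(t)\in\Z[t^{\pm1}]$ be the Jones polynomial of the zero-framed knot $K$
colored by the $n$-dimensional irreducible representation of quantum
$\mathfrak{sl}_2$, normalized to be $1$ for the unknot. Thus $J_1=1$ and
$J_2(t)=V_K(t^{-1})$.

Fix an odd prime $\ell$ and let $\zeta=e^{2\pi\sqrt{-1}/\ell}$. Fractions in
an exponent of $\zeta$ are read in the field $\F_\ell$. Let $\OO$ be the
localization of $\Z[\zeta]$ at the prime $(\zeta-1)$. This is a discrete
valuation ring. Its maximal ideal $\mm$ is generated by $\xi-1$ for any
primitive $\ell$-th root of unity $\xi$, and integers prime to $\ell$ are
units in it. For $j\geq0$ set
$$\chi_j(x)=x^{-j}+x^{-j+1}+\dots+x^{j}.$$

\begin{lemma}\label{expansion}
There are $b_0,b_1,\dots\in\OO$, almost all zero, such that
$$J_n(\zeta)=\sum_j b_j\,\chi_j(\zeta^n)\qquad\text{for }0<n<\ell .$$
\end{lemma}

\begin{proof}
We read this off from the definition of $J_n$ (see \cite{KM}). The
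representation has a basis $e_0,\dots,e_{n-1}$ with
$$He_i=(n-1-2i)e_i,\qquad Ee_i=[i]e_{i-1},\qquad Fe_i=[n-1-i]e_{i+1}.$$
A positive or negative crossing acts by $t^{\mp(n^2-1)/4}R^{\pm1}$, together
with the exchange of the two factors. Here the scalar corrects the framing,
and
$$R=t^{H\otimes H/4}\sum_{m\geq0}t^{m(m-1)/4}\frac{\{1\}^m}{[m]!}\,E^m\otimes F^m .$$
The inverse of $R$ is obtained by replacing $t^{1/4}$ with $t^{-1/4}$ and
moving the first factor to the right. The terms in $n^2$ cancel, so the
coefficient of $e_{i-m}\otimes e_{j+m}$ in
$t^{\mp(n^2-1)/4}R^{\pm1}(e_i\otimes e_j)$ has the form
\begin{equation}\label{weight}
\pm\, t^{(a+bn)/2}\qbinom{i}{m}\{n-j-1\}\{n-j-2\}\cdots\{n-j-m\},
\end{equation}
where the sign and the integers $a,b$ do not depend on $n$.

Present $K$ as a closed braid and cut the outermost closing arc. Then $J_n$
is a sum over the labelings of the edges of the diagram by $0,\dots,n-1$ in
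which both ends have label $0$. Each term is the product of the weights
\eqref{weight} of the crossings and of a factor $t^{\pm(n-1-2i)/2}$ for each
uncut closing arc, $i$ being its label.

For $n<\ell$, the sum does not change if we allow all labels
$0,\dots,\ell-1$. Indeed, follow the knot from its initial end. The first
time the label exceeds $n-1$, it jumps from some $j<n$ to $j+m\geq n$, and
\eqref{weight} contains the factor $\{0\}=0$. The range of summation is now
independent of $n$, so $J_n$ is a fixed integral Laurent polynomial in
$t^{1/2}$ and $t^{n/2}$. Since $\zeta^{1/2}$ is a power of $\zeta$, we get
$J_n(\zeta)=P(\zeta^n)$ for some $P\in\OO[x^{\pm1}]$.

The symmetry principle \cite[Section 4]{KM} says that
$J_{\ell-n}(\zeta)=J_n(\zeta)$. We may therefore replace $P$ with
$\frac12(P(x)+P(x^{-1}))$, which is an $\OO$-linear combination of the
$\chi_j$.
\end{proof}

This truncation of the state sum is the one familiar from the
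Akutsu--Deguchi--Ohtsuki invariants; compare \cite{Willetts}. The lemma also
follows from Habiro's much deeper cyclotomic expansion \cite{Habiro}.

\section{Heegaard Floer homology and surgery slopes}\label{sec:floer}

In this section we show that purely cosmetic slopes are opposite. We use
coefficients in $\F_2$ and write $\T=\F_2[U,U^{-1}]/U\F_2[U]$, where $U$ has
degree $-2$. Every proper submodule of $\T$ is finite-dimensional. For a
rational homology sphere $Y$ one has
$HF^+(Y,\mathfrak s)=\T\oplus\red(Y,\mathfrak s)$, and the lowest degree in
$\T$ is the correction term $d(Y,\mathfrak s)$. Put
$d(Y)=\sum_{\mathfrak s}d(Y,\mathfrak s)$. Reversing the orientation of $Y$
negates $d(Y)$ and preserves $\dim\red(Y)$ \cite{OSgraded}.

Let $C=CFK^\infty(K)$. It has two filtrations $i$ and $j$, and the
automorphism $U$ lowers both by one. Up to filtered homotopy equivalence, $C$
is symmetric in $i$ and $j$, and the complex of the mirror image
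$\overline K$ is dual to $C$ \cite{OSknots}. The homology of $C\{i=a,j=b\}$
is $\widehat{HFK}(K,b-a)$, and the genus $g$ of $K$ is the largest $k$ with
$\widehat{HFK}(K,k)\neq0$ \cite{OSgenus}. Define
$$c_k=\dim H_*\bigl(C\{i<0,\ j\geq k\}\bigr),\qquad
c(K)=\sum_{k\in\Z}c_{|k|}.$$

\begin{lemma}\label{cK}
The number $c(K)$ is finite, it vanishes exactly when $K$ is the unknot, and
$c(\overline K)=c(K)$.
\end{lemma}

\begin{proof}
On the quadrant $\{i<0,\ j\geq k\}$ we have $j-i\geq k+1$, with equality only
at the corner. So each $c_k$ is finite, $c_k=0$ for $k\geq g$, and
$c_{g-1}=\dim\widehat{HFK}(K,g)>0$. This gives the first two claims. The
corresponding complex for $\overline K$ is dual to $C\{i>0,\ j\leq-k\}$.
Exchanging $i$ with $j$ and applying $U^{1-k}$ turns the latter into
$C\{i<0,\ j\geq k\}$.
\end{proof}

Let $A_k=H_*(C\{i\geq0\text{ or }j\geq k\})$ and
$B=H_*(C\{i\geq0\})\cong\T$. The projections onto $C\{i\geq0\}$ and onto
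$C\{j\geq k\}\simeq C\{i\geq0\}$ induce maps $v,h\colon A_k\to B$. The
kernels of these projections are $C\{i<0,\ j\geq k\}$ and
$C\{i\geq0,\ j<k\}\simeq C\{i<0,\ j\geq-k\}$. By the long exact sequence, the
images of $v$ and $h$ are submodules of finite codimension in $\T$. Hence
\begin{equation}\label{vh}
v,h\colon A_k\to B\text{ are onto},\qquad
\dim\ker v=c_k,\qquad\dim\ker h=c_{-k}.
\end{equation}
We need the mapping cone formula only for positive slopes, and we state it in
its usual truncated form.

\begin{theorem}[{\cite[Theorem 1.1 and Section 7.2]{OSrational}}]\label{cone}
Let $p,q>0$ be coprime and let $N$ be large. Define
$$D\colon\bigoplus_{-N\leq m<N}A_{\lfloor m/q\rfloor}\longrightarrow
\bigoplus_{p-N\leq m<N}B,\qquad (Da)_m=v(a_m)+h(a_{m-p}).$$
If $D$ is onto, then $HF^+(S^3_{p/q}(K))$ is isomorphic to $\ker D$ as an
absolutely graded $\F_2[U]$-module. Here $D$ has degree $-1$, the grading of
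each copy of $B$ is independent of $K$, and the $\mathrm{Spin}^c$ structures
correspond to the residues of $m$ modulo $p$.
\end{theorem}

\begin{proposition}\label{count}
Let $p>0$, let $q$ be any integer prime to $p$, and put $Y=S^3_{p/q}(K)$.
Then
$$|q|\,c(K)=\dim\red(Y)+\tfrac12\,\bigl|d(Y)-d(L(p,q))\bigr|.$$
\end{proposition}

\begin{proof}
If $q=0$, both sides vanish. By Lemma \ref{cK}, neither side changes when
$(K,q)$ is replaced with $(\overline K,-q)$. So we may assume $q>0$.

Put $\Phi(a)=(v(a_0),\dots,v(a_{p-1}))\in B^p$. Prescribe arbitrary values
for $\Phi(a)$ and $Da$, and solve for the entries of $a$ in the order
$$a_0,\ a_1,\ \dots,\ a_{N-1},\ a_{-1},\ a_{-2},\ \dots,\ a_{-N}.$$
Each step uses exactly one equation. For $0\leq m<p$, the value $v(a_m)$ is
given by $\Phi(a)$. For $m\geq p$, it is determined by $(Da)_m$ and
$a_{m-p}$. For $m<0$, the value $h(a_m)$ is determined by $(Da)_{m+p}$ and
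$a_{m+p}$. By \eqref{vh}, the solutions at step $m$ form an affine space of
dimension $c_{|\lfloor m/q\rfloor|}$. These dimensions add up to $q\,c(K)$.
Hence $D$ is onto, and
$$\Phi\colon HF^+(Y)=\ker D\longrightarrow B^p$$
is a surjection whose kernel has dimension $q\,c(K)$.

The map $\Phi$ is the direct sum of $U$-equivariant maps
$\Phi_m\colon HF^+(Y,m)\to B$ of degree $-1$, where $0\leq m<p$. For the
unknot these are isomorphisms, so the lowest degree in the $m$-th copy of $B$
is $d(L(p,q),m)-1$. For any $K$, the map $\Phi_m$ has finite-dimensional
kernel, so it sends the summand $\T$ onto $B$. In doing so it kills a
subspace of $\T$ of dimension $\frac12(d(L(p,q),m)-d(Y,m))$, and this number
is therefore nonnegative. It follows that
$$\dim\ker\Phi_m=\dim\red(Y,m)+\tfrac12\bigl(d(L(p,q),m)-d(Y,m)\bigr).$$
Summing over $m$ completes the proof.
\end{proof}

For $q>0$, this formula can also be assembled from \cite[Proposition 1.6]{NW}
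and \cite[Corollary 3.6]{NZ}; see \cite{Gainullin}. Solving for $a$ outward
from the middle is likewise a device from \cite{NW}. Lemma \ref{cK} is what
makes the formula independent of the sign of $q$.

It remains to control the lens space term. Following \cite{BL,NW}, we use the
total Casson--Gordon invariant $\sigma(Y)$ of an oriented manifold with
$H_1(Y)=\Z/p$, that is, the signature defect of its $p$-fold cyclic cover.
Let $s(q,p)$ be the Dedekind sum and $\sigma_K$ the signature function of
$K$. We quote three standard formulae:
\begin{align}
\sigma(S^3_{p/q}(K))&=-4p\,s(q,p)-\sum_{z^p=1,\ z\neq1}\sigma_K(z),\label{CG}\\
d(L(p,q))&=p\,s(q,p),\label{dlens}\\
12pq\,s(q,p)&\equiv q^2+1\pmod p.\label{dedekind}
\end{align}
See \cite[Lemma 2.22]{BL} and \cite[Section 3.2]{NW} for the first,
\cite{JRW} for the second, and \cite[Chapter 3]{Apostol} for the third.

\begin{corollary}[Ni--Wu]\label{opposite}
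If $r\neq r'$ are purely cosmetic slopes of a nontrivial knot, then $r=p/q$
and $r'=-p/q$ with $p>0$ and $q\neq0$ coprime, and $L(p,q)\cong L(p,-q)$.
\end{corollary}

\begin{proof}
Comparing first homology groups, we can write $r=p/q$ and $r'=p/q'$ in lowest
terms with $p>0$. By \eqref{CG} we have $s(q,p)=s(q',p)$, so
$d(L(p,q))=d(L(p,q'))$ by \eqref{dlens}. Proposition \ref{count} gives
$|q|\,c(K)=|q'|\,c(K)$, and therefore $q'=-q\neq0$. Since $s(q,p)$ is odd in
$q$, it must vanish. Now \eqref{dedekind} says that $-q$ is the inverse of
$q$ modulo $p$, and so $L(p,q)\cong L(p,-q)$.
\end{proof}

\section{Quantum $SO(3)$ invariant and cosmetic surgery}\label{sec:quantum}

We now distinguish the slopes $\pm p/q$. From here on, $\{a\}$ and $[a]$ are
evaluated at $t=\zeta$, and $\sum'$ denotes a sum over odd integers between
$0$ and $\ell$.

Let us recall the definition of the invariant. For a framed link $L$, let
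$\langle L;n_1,\dots,n_k\rangle$ be its colored Jones invariant at $\zeta$,
normalized so that the zero-framed knot $K$ has value $[n]J_n(\zeta)$.
Raising the framing of a component of color $n$ by one multiplies this value
by $\zeta^{(n^2-1)/4}$. Adding a zero-framed meridian of color $m$ to that
component multiplies it by $[mn]/[n]$. If surgery on $L$ gives a rational
homology sphere $Y$, then
$$\tau_\ell(Y)=\kappa\sideset{}{'}\sum_{n_1,\dots,n_k}[n_1]\cdots[n_k]\,
\langle L;n_1,\dots,n_k\rangle$$
is an invariant of the oriented manifold $Y$, where $\kappa\neq0$ is a
normalizing factor that depends only on $\ell$ and the linking matrix of $L$
\cite[Section 8]{KM}; see also \cite[Section 1]{BeLe}.

For $q$ prime to $\ell$, put
$$\omega_{p,q}(n)=\zeta^{pn^2/(4q)}\,\{n/q\}.$$
The only sum that we need to evaluate is the following.

\begin{lemma}\label{gauss}
If $p$ and $q$ are prime to $\ell$, there is a constant $\gamma\neq0$ such
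that, for all $m\in\Z$,
$$\sideset{}{'}\sum_n\omega_{p,q}(n)\,\{mn\}=\gamma\,\omega_{-q,p}(m).$$
\end{lemma}

\begin{proof}
The summand is an even function of $n\in\F_\ell$ that vanishes at $0$, so the
sum is half of the sum over $\F_\ell$. The two terms of $\{n/q\}$ contribute
equally, as one sees by replacing $n$ with $-n$. Completing the square, we
get
\begin{align*}
\sum_{n\in\F_\ell}\zeta^{(pn^2+2n)/(4q)}\{mn\}
&=G\,\bigl(\zeta^{-(1+qm)^2/(4pq)}-\zeta^{-(1-qm)^2/(4pq)}\bigr)\\
&=-G\,\zeta^{-1/(4pq)}\,\omega_{-q,p}(m),
\end{align*}
where $G=\sum_{n\in\F_\ell}\zeta^{pn^2/(4q)}$ is a Gauss sum, of absolute
value $\sqrt\ell$.
\end{proof}

\begin{proposition}\label{surgery}
Let $p,q$ be coprime integers with $0<p<\ell$ and $0<|q|<\ell$, and put
$\xi=\zeta^{1/p}$. Then $\tau_\ell(L(p,q))\neq0$ and, with $b_j$ as in Lemma
\ref{expansion},
$$\frac{\tau_\ell(S^3_{p/q}(K))}{\tau_\ell(L(p,q))}
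=\sum_j b_j\,\xi^{-qj(j+1)}\chi_j(\xi).$$
\end{proposition}

\begin{proof}
Surgery with slope $p/q$ on a component of a link is integral surgery on that
component and on a chain of unknots attached to it. We claim that, after we
sum over the colors of the chain, the component may be treated as zero-framed
with its weight $[n]$ replaced by $\omega_{p,q}(n)$, up to a nonzero constant
independent of $n$ and of the link.

We prove the claim for every $p$ prime to $q$, by induction on $|q|$. For
$|q|=1$ it is the framing rule. Otherwise write $p=aq-q'$ with
$0<|q'|<|q|$. The surgery is equivalent to $a$ surgery on the component and
$q/q'$ surgery on its meridian. By induction and Lemma \ref{gauss}, the
resulting weight is a nonzero constant times
$$[n]\,\zeta^{an^2/4}\sideset{}{'}\sum_m\omega_{q,q'}(m)\frac{[mn]}{[n]}
=\frac{\gamma}{\{1\}}\,\zeta^{an^2/4}\,\omega_{-q',q}(n)
=\frac{\gamma}{\{1\}}\,\omega_{p,q}(n).$$
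This proves the claim.

Since $\{n\}\chi_j(\zeta^n)=\{(2j+1)n\}$, Lemmas \ref{expansion} and
\ref{gauss} now give
$$\tau_\ell(S^3_{p/q}(K))
=\kappa'\sideset{}{'}\sum_n\omega_{p,q}(n)\{n\}J_n(\zeta)
=\kappa''\sum_j b_j\,\omega_{-q,p}(2j+1),$$
with $\kappa',\kappa''$ nonzero and independent of $K$. For the unknot,
$J_n=1$ and the value is $\kappa''\omega_{-q,p}(1)\neq0$. Dividing by it
gives the formula.
\end{proof}

The next lemma is what ties the surgeries to the Jones polynomial.

\begin{lemma}\label{compare}
Let $w_j=j(j+1)(2j+1)$. In $\Z[x^{\pm1}]$ we have
\begin{align}
\bigl(x^{qj(j+1)}-x^{-qj(j+1)}\bigr)\chi_j(x)
&\equiv q\,w_j\,(x-x^{-1})&&\bmod (x-1)^3,\label{odd}\\
2\bigl(\chi_j(x^2)-\chi_j(x)\bigr)
&\equiv w_j\,(x-2+x^{-1})&&\bmod (x-1)^4.\label{even}
\end{align}
\end{lemma}

\begin{proof}
Put $x=e^\varepsilon$. Then
$\chi_j(x)=2j+1+\frac16w_j\varepsilon^2+O(\varepsilon^4)$. Both sides of
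\eqref{odd} are $2qw_j\varepsilon+O(\varepsilon^3)$, and both sides of
\eqref{even} are $w_j\varepsilon^2+O(\varepsilon^4)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The statement is clear for the unknot. Otherwise Corollary \ref{opposite}
gives $S^3_{p/q}(K)\cong S^3_{-p/q}(K)$ and $L(p,q)\cong L(p,-q)$, with $p>0$
and $q\neq0$. Take any odd prime $\ell>\max(p,|q|)$ and put
$$\beta=\sum_j w_jb_j\in\OO .$$
The ratio in Proposition \ref{surgery} is the same for $q$ and for $-q$.
Subtracting the two expressions and applying \eqref{odd} at $x=\xi$, we find
$$0=\sum_j b_j\bigl(\xi^{qj(j+1)}-\xi^{-qj(j+1)}\bigr)\chi_j(\xi)
\equiv q\,(\xi-\xi^{-1})\,\beta\pmod{\mm^3}.$$
As $q(\xi-\xi^{-1})$ generates $\mm$, it follows that $\beta\in\mm^2$. On the
other hand, Lemma \ref{expansion} and \eqref{even} at $x=\zeta$ give
$$2\bigl(V_K(\zeta^{-1})-1\bigr)=2\bigl(J_2(\zeta)-J_1(\zeta)\bigr)
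\equiv(\zeta-2+\zeta^{-1})\,\beta\pmod{\mm^4}.$$
Since $\zeta-2+\zeta^{-1}\in\mm^2$, we conclude that
$V_K(\zeta^{-1})-1\in\mm^4$ for all large primes $\ell$.

Suppose that $V_K(t)-1=(t-1)^kW(t)$ with $k\leq3$, $W\in\Z[t^{\pm1}]$ and
$W(1)\neq0$. For $\ell>|W(1)|$ the number $W(\zeta^{-1})$ is a unit of $\OO$,
so $V_K(\zeta^{-1})-1$ has valuation exactly $k$. This is a contradiction.
Hence $(t-1)^4$ divides $V_K(t)-1$, and $V_K''(1)=V_K'''(1)=0$.
\end{proof}

\begin{remark}
The normalized finite type invariants of orders two and three are
$v_2=-\frac16V_K''(1)$ and $v_3=-\frac1{36}V_K'''(1)-\frac1{12}V_K''(1)$. So
the conclusion can also be written $v_2(K)=v_3(K)=0$, which is the form
applied to two-bridge knots and Whitehead doubles in \cite{IW}.
\end{remark}

\end{document}
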